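\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\ci}{\mathcal I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Instability of multi-pulses for the Ostrovsky equation]
{Instability of the multi-pulse waves of the Ostrovsky and regularized short pulse models}
\author{Claude}
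\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ostrovsky and regularized short pulse equations on the line, with a small rotation parameter $\eps$. We decide the stability of every solitary wave whose $L^2$ norm is below an arbitrary fixed bound: the wave is stable, spectrally or orbitally, if and only if it consists of a single pulse. This settles the open problem of the stability of the multi-pulses found by Manukian, Costanzino, Jones and Sandstede. For $N$ pulses of one sign, the interaction law predicts neutral oscillations. We show that these oscillations are amplified by the radiation of long waves, and we compute the growth rate, which is asymptotic to $\Gamma N(N^2-1)\eps^2\log^2\eps$ with an explicit $\Gamma>0$.
\end{abstract}

\maketitle

\section{Introduction}

The generalized Korteweg--de Vries equation
\[
u_t+u_{xxx}+(u^p)_x=0,\qquad p=2,3,4,
\]
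has, up to symmetries, exactly one solitary wave of each positive speed, and this wave is stable. A weak background rotation changes the model to
\begin{equation}\label{phys}
(u_t+\be_0u_{xxx}+(u^p)_x)_x+\gamma_0u=0,\qquad x\in\R .
\end{equation}
For $p=2$ this is the Ostrovsky equation \cite{Ost}, and for $p=3$ it is the regularized short pulse equation \cite{CMJ}. We take $\be_0,\gamma_0>0$, the relative sign for which solitary waves exist. Rotation gives each pulse a long shallow tail, and these tails allow several pulses to travel together as one wave.

The ground states of \eqref{phys} and their stability were studied by variational methods in \cite{LL,LO,PS}. Costanzino, Manukian and Jones \cite{CMJ} constructed single pulses for weak rotation by singular perturbation theory. Manukian, Costanzino, Jones and Sandstede \cite{MCJS} then showed that these are accompanied by multi-pulses. Hakkaev, Stanislavova and Stefanov \cite{HSS}, in their work on the periodic waves of the case $\be_0=0$, record the stability of these pulses and multi-pulses as an open problem. For $\be_0=0$ see also \cite{JP,GP}, and for a recent study of the soliton dynamics of \eqref{phys} see \cite{FSS}. We know of no earlier theorem on the stability or instability of the multi-pulses of \eqref{phys}.

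The usual way to study a multi-pulse is to reduce the eigenvalue problem to a matrix that describes the interaction of its pulses \cite{GO,San}. For pulses of one sign, this reduction does not decide the question. It yields a Toda chain at equilibrium, with purely imaginary eigenvalues. These have negative energy and lie inside the continuous spectrum. A similar difficulty arises for the fifth order KdV equation \cite{CP,PaS}. For the nonlinear Schr\"odinger equation, such eigenvalues are known to become unstable when a Fermi golden rule coefficient is nonzero \cite{CPV}. Our main task is to compute the corresponding coefficient here. Its leading terms cancel, and the first surviving term is of order $\eps\log(1/\eps)$.

\subsection{Profile equation and the linearized problem}
For a wave of speed $c>0$, scaling reduces \eqref{phys} to
\begin{equation}\label{eq}
(u_t+u_{xxx}+(u^p)_x)_x+\eps u=0,\qquad \eps=\be_0\gamma_0/c^2,
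\end{equation}
and the speed to one. Thus small $\eps$ means weak rotation or fast waves. Throughout, $p\in\{2,3,4\}$. The energy space $X$ has the norm
\[
\|u\|_X^2=\int u_x^2+u^2+\eps(\p^{-1}u)^2 .
\]
Data in $X\cap H^\infty$ generate unique global smooth solutions, which conserve $\int u^2$ and
\[
E(u)=\tfrac12\|u\|_X^2-\tfrac1{p+1}\int u^{p+1}.
\]
For $p=2$ see \cite{LM}. For all three powers this follows from the energy method of \cite{Kato}. Indeed, the rotation term is skew-adjoint and commutes with derivatives, the conservation laws bound the $X$ norm, and the functional $\int u_{xx}^2-\frac{5p}3u^{p-1}u_x^2$ then bounds the $H^2$ norm on finite time intervals.

A \emph{solitary wave} is a solution $\vp(x-t)$ with $0\ne\vp\in X$. Its profile satisfies
\begin{equation}\label{prof}
-\vp''+\vp-\eps\p^{-2}\vp=\vp^p,
\end{equation}
that is, $E'(\vp)=0$. The linearized problem is
\begin{equation}\label{evp}
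\p Lv=\la v,\qquad L=-\p^2+1-\eps\p^{-2}-V,\qquad V=p\vp^{p-1}.
\end{equation}

Let $Q>0$ be the even decaying solution of $-Q''+Q=Q^p$. We use the constants
\begin{gather*}
M=\int Q=\int Q^p,\qquad \ka=\lim_{x\to\infty}e^xQ(x)=\frac12\int e^xQ^p,\\
K=\Big(\frac1{p-1}-\frac14\Big)\int Q^2,\qquad \Omega=\frac M{\sqrt K},\qquad q=\frac12+\frac1{p-1}.
\end{gather*}
One has $\Omega^2=8$ for $p=2$ and $\Omega^2=2\pi^2$ for $p=3$. For $p=4$, the bounds $\int Q^2\le MQ(0)$ and $M\ge2Q(0)$ give $\Omega^2\ge24$. So $\Omega>2$ in all cases. We write $\dpr fg=\int fg$, without complex conjugation. The even function $\xi=-Q/(p-1)-xQ'/2$ satisfies
\begin{equation}\label{xi}
(-\p^2+1-pQ^{p-1})\xi=Q,\qquad \dpr Q\xi=-K,\qquad \int pQ^{p-1}\xi=-qM .
\end{equation}

\subsection{Definition of stability, main result and plan of the paper}

\begin{definition}
A solitary wave $\vp$ is spectrally stable if \eqref{evp} has no solution $0\neq v\in X$ with $\re\la>0$. It is orbitally stable if for every $\delta_1>0$ there is $\delta_2>0$ such that $u(0)\in X\cap H^\infty$ and $\|u(0)-\vp\|_X<\delta_2$ imply $\inf_y\|u(t)-\vp(\cdot+y)\|_X<\delta_1$ for all $t\ge0$.
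\end{definition}

\begin{theorem}\label{main}
For every $R>0$ there is $\eps_R>0$ with the following property. Let $0<\eps<\eps_R$, and let $\vp$ be any solitary wave of \eqref{eq} with $\|\vp\|_{L^2}\le R$. Then $\|\vp\|_{L^2}^2/\|Q\|_{L^2}^2$ is within $1/4$ of an integer $N\ge1$, the number of pulses of $\vp$, and the following are equivalent:
\begin{enumerate}
\item $N=1$;
\item $\vp$ is spectrally stable;
\item $\vp$ is orbitally stable.
\end{enumerate}
\end{theorem}

No symmetry or nondegeneracy of $\vp$ is assumed, and for $p=3$ the pulses may have any signs. The new content is the instability for $N\ge2$, which Theorems \ref{same} and \ref{mixed} make quantitative. The case $N=1$ is close to the result of \cite{LO} and is included for completeness. We make no claim for rotation of order one, or for waves whose number of pulses grows as $\eps\to0$.

Section \ref{s2} describes all solitary waves of bounded norm. Section \ref{s3} reduces \eqref{evp} to an $N\times N$ matrix. Section \ref{s4} treats pulses of one sign, and Section \ref{s5} treats pulses of both signs. In Section \ref{s6} we pass to the nonlinear problem and prove Theorem \ref{main}.

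In Sections \ref{s2}--\ref{s5} we work along an arbitrary sequence $\eps\to0$ and pass to subsequences freely. The constants $C,c>0$ do not depend on $\eps$, and
\[
\nu=\sqrt\eps,\qquad \ell=\log(1/\eps).
\]

\section{Construction of the multi-pulses and properties of the Green's function}\label{s2}

A \emph{configuration} consists of points $x_1<\dots<x_N$ with $d_k=x_{k+1}-x_k\to\infty$, and signs $\si_j$, which all equal $1$ if $p$ is even. Fix an odd $\eta\in C_c^\infty(\R)$ with $\dpr\eta{Q'}=1$. We put
\begin{gather*}
Q_j=\si_jQ(\cdot-x_j),\qquad \xi_j=\si_j\xi(\cdot-x_j),\qquad \zeta_j=\si_j\eta(\cdot-x_j),\\
U=\sum Q_j,\qquad V_j=pQ_j^{p-1},\qquad \rho(x)=\min_j|x-x_j| .
\end{gather*}
Let $y_k=(x_k+x_{k+1})/2$, $y_0=-\infty$, $y_N=\infty$ and $I_j=(y_{j-1},y_j)$.

\subsection{The Green's function}
On $e^{\mu x}$, the operator $-\p^2+1-\eps\p^{-2}-\la\p^{-1}$ acts as multiplication by $\cp(\mu)/\mu^2$, where
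\[
\cp(\mu)=\mu^2-\mu^4-\la\mu-\eps .
\]
If $\re\la>0$ or $\la=0$, then $\cp$ has no imaginary root, and the inverse of the operator is convolution with an exponentially decaying kernel $G_\la$. We write $G_\la g$ for $G_\la*g$. In particular,
\begin{equation}\label{G0}
G_0(x)=\frac{\al e^{-\al|x|}-\be e^{-\be|x|}}{2\Delta},\qquad \al^2+\be^2=1,\quad\al\be=\nu,\quad\Delta=\al^2-\be^2 .
\end{equation}
Here $\al=1-O(\eps)$, $\be=\nu(1+O(\eps))$ and $\|G_0\|_{L^1}\le C$.

Let $\la=\nu\Lambda$, with $\Lambda$ bounded and away from $\pm2i$. Then $\cp$ has two fast roots $\pm1+O(\nu)$ and two slow roots $\mu_\pm=\nu(m_\pm+o(1))$, where $m_\pm^2-\Lambda m_\pm-1=0$. We label them so that $\pm\re\mu_\pm>0$ when $\re\la>0$. By residues, $G_\la=G_\la^f+G_\la^s$, where $G^f_\la$ comes from the fast roots and
\begin{equation}\label{Gs}
G^s_\la(x)=\begin{cases}\gamma_-e^{\mu_-x},&x>0,\\-\gamma_+e^{\mu_+x},&x<0,\end{cases}\qquad
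\gamma_\pm=\frac{\mu_\pm^2}{\cp'(\mu_\pm)}=\pm\nu\Big(\frac{m_\pm^2}{m_+-m_-}+o(1)\Big).
\end{equation}
These formulas continue $G_\la$ analytically across the imaginary axis. We use two settings, each with a weight $w$.
\begin{itemize}
\item[(A)] $w=1$, and $\Lambda$ lies in a bounded part of the sector $|\arg\Lambda|\le\pi/4$. The value $\Lambda=0$ is allowed.
\item[(B)] $w=e^{\nu|x|/8}$, all $|x_j|\le C\ell$, and $\Lambda$ lies in a fixed disc centered at $i\Omega$, so small that $|\re\mu_\pm|\le\nu/16$.
\end{itemize}
Put $\|g\|=\sup|g|/w$, and let $C_w$ be the space of continuous functions with $\|g\|<\infty$. Let $G_*=\frac12e^{-|x|}$. In both settings $|G^f_\la-G_*|\le C\nu e^{-|x|/2}$ and $|G_\la^s|\le C\nu w$. Hence
\begin{equation}\label{Gb}
\|G_\la g\|\le C(\|g\|+\nu\|gw\|_{L^1}),\qquad
\|(G_\la-G_*)g\|\le C\nu(\|g\|+\|gw\|_{L^1}).
\end{equation}

\begin{lemma}\label{lin}
Let $W$ be continuous and vanish at infinity, with $\|W-\sum V_j\|_{L^\infty}\to0$ and $\|Ww^2\|_{L^1}\le C$. In either setting, for small $\eps$ and all $h\in C_w$, $n\in\C^N$, the system
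\[
r=G_\la\Big(Wr+\sum c_i\zeta_i\Big)+h,\qquad\dpr{\zeta_i}r=n_i\quad(1\le i\le N)
\]
has a unique solution $(r,(c_i))\in C_w\times\C^N$. It satisfies $\|r\|+\sum|c_i|\le C(\|h\|+|n|)$.
\end{lemma}

\begin{proof}
The map $r\mapsto G_\la(Wr)$ is compact. If $W$ has compact support, this holds because outside the support the image consists of combinations of fixed exponentials. The general case follows from \eqref{Gb}. By the Fredholm alternative, it suffices to prove the estimate.

Suppose that $\|r\|+\sum|c_i|=1$ while $\|h\|+|n|\to0$. The contribution of $G_\la^s$ to $r$ is $O(\nu)$, and that of $G^f_\la$ is locally equi-Lipschitz. So a subsequence of $\si_jr(x_j+\cdot)$ converges locally uniformly to a bounded function $r_\infty$, with
\[
r_\infty=G_*(pQ^{p-1}r_\infty+c_j^\infty\eta),\qquad\dpr\eta{r_\infty}=0,
\]
where $c_j^\infty=\lim c_j$. Apply $1-\p^2$ and pair with $Q'$. This gives $c_j^\infty=0$. Then $r_\infty$ is a multiple of $Q'$, hence zero. Since $W$ is uniformly small far from the points $x_j$, we get $\|Wr\|\to0$. Now \eqref{Gb} gives $\|r\|\to0$, a contradiction.
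\end{proof}

\subsection{Decomposition into pulses}
The profile equation reads $\vp=G_0\vp^p$.

\begin{lemma}\label{dec}
Let $\vp$ be solitary waves with $\|\vp\|_{L^2}\le R$. Along a subsequence, there is a configuration with $N\ge1$ such that $\|\vp-U\|_{L^\infty}\to0$ and $\dpr{\zeta_j}{\vp-U}=0$ for all $j$.
\end{lemma}

\begin{proof}
We have $\|\vp\|_X^2=\int\vp^{p+1}\le C\|\vp'\|_{L^2}^{(p-1)/2}$, so $\vp$ is bounded in $H^1$. The slow part of $G_0\vp^p$ is therefore $O(\nu)$. Thus any sequence of translates of $\vp$ has a subsequence converging locally uniformly to an $H^1$ solution of $u=G_*u^p$. Such a solution is zero or a translate of $Q$, or of $-Q$ if $p=3$. Also $\|\vp\|_{L^\infty}\ge c$, because $\|G_0\|_{L^1}\le C$.

Extract a profile at a maximum point of $|\vp|$ and subtract it. Repeat this with the remainder, as long as the remainder does not tend to zero uniformly. The centers separate from one another, and each profile accounts for $\|Q\|^2_{L^2}$ of the mass. So the process stops. The implicit function theorem gives the orthogonality conditions after moving each $x_j$ by $o(1)$.
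\end{proof}

We call such a family an \emph{$N$-pulse}. The next lemma also allows a small forcing, which will be used for existence. Given $f$, write $G_0f=F^-+F^+-S^--S^+$, where
\[
F^\pm(y)=\frac\al{2\Delta}\int_{\pm(x-y)>0}e^{-\al|x-y|}f(x)\,dx,\qquad
S^\pm(y)=\frac\be{2\Delta}\int_{\pm(x-y)>0}e^{-\be|x-y|}f(x)\,dx .
\]
Put $\theta_k=e^{-\al d_k/2}$ and $s_k=\nu e^{-\be d_k/2}$.

\begin{lemma}\label{tails}
Let $\vp=G_0f$ with $f=\vp^p+\sum c_j\zeta_j$, where $c_j\to0$ and $\|\vp-U\|_{L^\infty}\to0$. Then
\begin{equation}\label{pt}
|\vp|+|\vp'|\le C(e^{-\al\rho}+\nu e^{-\be\rho}).
\end{equation}
At the point $y_k$,
\begin{gather}
F^-=(\si_k\ka+o(1))\theta_k+O(s_k^p),\qquad F^+=(\si_{k+1}\ka+o(1))\theta_k+O(s_k^p),\label{Fpm}\\
S^-=\frac{\nu M}2\sum_{i\le k}\si_ie^{-\be|y_k-x_i|}+o(s_k),\qquad
S^+=\frac{\nu M}2\sum_{i>k}\si_ie^{-\be|y_k-x_i|}+o(s_k).\label{Spm}
\end{gather}
The function $\ci=F^-F^+-S^-S^+-\vp^{p+1}/(2(p+1)\Delta)$ vanishes at $\pm\infty$ and satisfies
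\begin{equation}\label{I}
\ci'=\frac{\vp'}{2\Delta}\sum c_j\zeta_j,\qquad
\ci(y_k)=\si_k\si_{k+1}\ka^2\theta_k^2-(S^-S^+)(y_k)+o(\theta_k^2+s_k^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi=e^{-3\rho/4}+\nu e^{-3\be\rho/4}$. By \eqref{G0}, $|G_0|*\Psi\le C\Psi$. Given $\delta>0$, we have $|f|\le\delta|\vp|$ outside fixed neighborhoods of the $x_j$. Therefore
\[
|\vp|\le C_\delta\Psi+\delta|G_0|*|\vp| .
\]
For small $\delta$, iteration gives $|\vp|\le C\Psi$. Hence $|f|\le C(e^{-3\rho/2}+\eps e^{-3\be\rho/2})$, and one more convolution gives \eqref{pt}.

It follows that $|f|\le C(e^{-p\al\rho}+\nu^pe^{-p\be\rho})$. Also $f(x_j+\cdot)\to\si_jQ^p$ locally uniformly. Split the integrals defining $F^\pm$ and $S^\pm$ over the intervals $I_j$, and use dominated convergence for the part bounded by $Ce^{-p\al\rho}$. The other part contributes $O(s_k^p)$ to $F^\pm(y_k)$ and $O(\nu s_k)$ to $S^\pm(y_k)$. This proves \eqref{Fpm} and \eqref{Spm}.

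Direct differentiation gives
\[
2\Delta(F^-F^+)'=f\,(F^-+F^+)',\qquad 2\Delta(S^-S^+)'=f\,(S^-+S^+)'.
\]
This is the first formula in \eqref{I}. The second follows from \eqref{pt} and \eqref{Fpm}.
\end{proof}

In particular, an $N$-pulse satisfies $\|\vp-U\|_{H^1}\to0$, and so $\|\vp\|^2_{L^2}\to N\|Q\|_{L^2}^2$.

\subsection{The positions of the pulses}
We may assume that each $\nu d_k$ has a limit in $[0,\infty]$. Cutting the chain of pulses at the gaps where this limit is infinite divides it into \emph{groups}. Set
\[
T_k=\tfrac12\eps M^2k(N-k).
\]

\begin{lemma}\label{geo}
Every $N$-pulse satisfies $e^{-\al d_k}\le C\eps$ and $\|\vp-U\|_{L^\infty}\le C\nu$. Moreover, either some group contains pulses of both signs, or all $N$ signs are equal and
\begin{equation}\label{bal}
2\ka^2e^{-d_k}=(1+o(1))T_k,\qquad\text{so that}\quad d_k=\ell+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Here $\ci\equiv0$. Since $|S^\pm(y_k)|\le Cs_k$, \eqref{I} gives $\theta_k\le Cs_k\le C\nu$. The difference $z=\vp-U$ solves
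\begin{equation}\label{z}
z=G_0(pU^{p-1}z)+G_0(\vp^p-U^p-pU^{p-1}z)+(G_0U^p-U).
\end{equation}
The middle term is $O(\|z\|_{L^\infty}^2)$. The last term is $O(\nu)$, by \eqref{Gb} and $U^p-\sum Q_j^p=O(\eps)$. Lemma \ref{lin} with $\la=0$ now gives $z=O(\nu)$.

Suppose that each group has one sign. In \eqref{Spm}, the pulses outside the group of $x_k$ contribute $o(s_k)$ to $S^-$, and those outside the group of $x_{k+1}$ contribute $o(s_k)$ to $S^+$. So $|S^\pm(y_k)|\ge cs_k$. By \eqref{I}, $\theta_k\ge cs_k$, which means $d_k\le C\ell$. Thus there is only one group, and all the exponentials in \eqref{Spm} tend to one. Now \eqref{I} gives \eqref{bal}.
\end{proof}

The existence of multi-pulses for $p=2,3$ is due to \cite{MCJS}. We give a short proof in the present terms.

\begin{proposition}
For every $N\ge1$ and all small $\eps$, there is an $N$-pulse with all $\si_j=1$.
\end{proposition}

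\begin{proof}
Take $x_1=0$ and $|d_k-\ell|\le A$, with $A$ large and fixed. Add $G_0\sum c_j\zeta_j$ to the right side of \eqref{z}, and impose $\dpr{\zeta_j}z=0$. By Lemma \ref{lin} and the contraction principle, there is a real solution $z,c_j=O(\nu)$, continuous in $(d_k)$. Lemma \ref{tails} gives
\[
2\,\ci(y_k)=2\ka^2e^{-d_k}-T_k+o(\eps).
\]
This is positive for $d_k=\ell-A$ and negative for $d_k=\ell+A$. By the Poincar\'e--Miranda theorem, there is a choice of $(d_k)$ for which all $\ci(y_k)$ vanish. Integrating \eqref{I} over $I_j$ gives $c_j\dpr{\zeta_j}{\vp'}=0$. Since $\dpr{\zeta_j}{\vp'}\to1$, we get $c_j=0$. Finally, $\vp\in X$ because the symbol of $G_0$ vanishes to second order at the origin.
\end{proof}

\section{Reduction of the eigenvalue problem to a matrix}\label{s3}

Let $\vp$ be an $N$-pulse. By \eqref{pt},
\[
|V|\le C(e^{-(p-1)\al\rho}+\nu^{p-1}e^{-\be\rho}),
\]
so Lemma \ref{lin} applies with $W=V$ in both settings.

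\subsection{Translation modes of the individual pulses}
Let $f=\vp^p$ and define
\[
f_j=\mathbf 1_{I_j}f,\qquad\vp_j=G_0f_j=F_j-S_j,\qquad e_j=f_j'-V\vp_j' .
\]
Here $F_j$ and $S_j$ correspond to the two terms of \eqref{G0}, and $e_j$ is a measure. Note that $\sum\vp_j=\vp$ and $\sum e_j=0$. From \eqref{pt},
\begin{equation}\label{FS}
|F_j|+|F_j'|\le C(e^{-\al|x-x_j|}+\eps e^{-\be|x-x_j|}),\qquad
\nu|S_j|+|S_j'|\le C\eps e^{-\be|x-x_j|}.
\end{equation}
In particular $\|\vp_jw^2\|_{L^1}\le C$. On $I_j$ we have $\vp=Q_j+O(\nu)$, by Lemma \ref{geo}. Together with \eqref{pt}, this gives the first of the following bounds, and convolution gives the others:
\begin{equation}\label{close}
\|f_j-Q_j^p\|_{L^1}+\|\vp_j-Q_j\|_{L^\infty}+\|\vp_j'-Q_j'\|_{L^\infty}\le C\nu .
\end{equation}

The influence of the other pulses at a point $x$ is measured by
\[
Y(x)=\sum_{j:\,x\notin I_j}\big(e^{-\al|x-x_j|}+\eps e^{-\be|x-x_j|}\big).
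\]
Since $e^{-\al d_k}\le C\eps$, we have $Y\le C\min(\nu,\eps e^{\al\rho})$ and $\int Y\le C\nu$. Consequently $|V|Y\le C\eps$, and
\begin{equation}\label{VY}
\int|V|Yw\le\begin{cases}C\eps\ell,&p=2,\\C\eps,&p\ge3,\end{cases}\qquad
\int|V|Y^2\le\begin{cases}C\eps^{3/2},&p=2,\\C\eps^2\ell,&p\ge3.\end{cases}
\end{equation}
The measure $e_j$ has the density $V(\mathbf 1_{I_j}\vp'-\vp_j')=O(|V|Y)$. It also has atoms of size $O(\nu^p)$ at the finite endpoints of $I_j$. Therefore
\begin{equation}\label{ej}
\|G_\la e_j\|\le C\eps,\qquad\int w\,|e_j|\le C\eps\ell .
\end{equation}
Finally, $\dpr{\vp_j}{\vp_j'}=0$. For $i\ne j$ we use \eqref{FS}, placing the derivative on $S_i$ or $S_j$ wherever one of them occurs, and get
\begin{equation}\label{over}
\dpr{\vp_i}{\vp_j'}=\dpr{F_i}{F_j'}+O(\eps)=O(\eps\ell).
\end{equation}

\subsection{The reduced matrix}
For $a\in\C^N$, Lemma \ref{lin} gives unique $v\in C_w$ and $c_i\in\C$ with
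\begin{equation}\label{v}
v=G_\la g,\qquad g=Vv+\sum c_i\zeta_i,\qquad\Big\langle\zeta_i,v-\sum a_j\vp_j'\Big\rangle=0 .
\end{equation}
Define the matrix $\cm(\la)$ by
\[
(\cm(\la)a)_j=\sum_i\dpr{\vp_j'}{\zeta_i}c_i .
\]
It is analytic in $\la$ in the interior of either setting. By \eqref{close}, $\dpr{\vp_j'}{\zeta_i}=\delta_{ij}+O(\nu)$. So if $\cm(\la)a=0$ with $a\neq0$, then all $c_i$ vanish and $0\ne v=G_\la(Vv)$. If also $\re\la>0$, then $v$ decays exponentially, lies in $X\cap H^\infty$ and solves \eqref{evp}. Thus \emph{every zero of $\det\cm$ with $\re\la>0$ is an unstable eigenvalue}.

Put
\[
H_{ji}=\dpr{e_j}{\vp_i'}=\dpr{f_j'}{G_0f_i'}-\dpr{V\vp_j'}{\vp_i'} .
\]
The matrix $H$ is real and symmetric, and its rows sum to zero.

\begin{proposition}\label{red}
In either setting, the solution of \eqref{v} satisfies
\begin{gather}
v=\sum a_j(\vp_j'+\la\xi_j)+r,\qquad\|r\|+\sum|c_i|\le C\eps|a|,\label{exp}\\
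(\cm(\la)a)_j=\dpr{e_j}v+\la\dpr{\vp_j}v.\label{exact}
\end{gather}
Moreover,
\begin{equation}\label{Mexp}
\cm(\la)=H-\la^2K\,\mathrm{Id}+O\big(\eps\ell(|\la|+\eps)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\check G_\la(x)=G_\la(-x)$. Comparing symbols for $\re\la>0$, and continuing analytically, we find
\begin{equation}\label{res}
G_\la f_j'=\vp_j'+\la G_\la\vp_j,\qquad\check G_\la f_j'=\vp_j'-\la\check G_\la\vp_j .
\end{equation}
The first identity and \eqref{ej} give
\[
\vp_j'-G_\la(V\vp_j')=G_\la e_j-\la G_\la\vp_j=-\la G_\la\vp_j+O(\eps),
\]
with the error measured in $\|\cdot\|$. By \eqref{xi}, $\xi_j=G_*(V_j\xi_j+Q_j)$. Hence
\[
\xi_j-G_\la(V\xi_j)-G_\la\vp_j=(G_*-G_\la)(V_j\xi_j+Q_j)-G_\la\big((V-V_j)\xi_j+\vp_j-Q_j\big).
\]
The function $(V-V_j)\xi_j+\vp_j-Q_j$ is $O(\nu)$ uniformly, and it is bounded in $L^1(w\,dx)$. So the right side is $O(\nu)$, by \eqref{Gb}.

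The terms $\la G_\la\vp_j$ cancel in the combination $\vp_j'+\la\xi_j$. Therefore
\[
r=G_\la\Big(Vr+\sum c_i\zeta_i\Big)+O(\eps|a|).
\]
Also $\dpr{\zeta_i}r=O(\eps|a|)$, because $\dpr{\zeta_j}{\xi_j}=0$ by parity and $\dpr{\zeta_i}{\xi_j}=O(\eps\ell)$ for $i\ne j$. Lemma \ref{lin} gives \eqref{exp}.

The second identity in \eqref{res} yields
\[
\dpr{f_j'}v=\dpr{\check G_\la f_j'}g=\dpr{\vp_j'}g-\la\dpr{\vp_j}v,
\]
which is \eqref{exact}. To get \eqref{Mexp}, insert \eqref{exp} and use \eqref{ej}, \eqref{over} and $\dpr{\vp_j}{\xi_i}=-K\delta_{ij}+O(\nu)$.
\end{proof}

\subsection{Computing the interaction matrix $H$}
For $1\le k\le l<N$, put
\[
h_{kl}=h_{lk}=\sum_{j\le k,\ i>l}H_{ji}.
\]
Since the rows of $H$ sum to zero,
\begin{equation}\label{form}
a^THa=-\sum_{k,l}h_{kl}(a_{k+1}-a_k)(a_{l+1}-a_l).
\end{equation}

\begin{lemma}\label{hkl}
Let $\varrho=\eps^{3/2}$ if $p=2$, and $\varrho=\eps^2\ell$ if $p\ge3$. Then
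\begin{align*}
h_{kk}&=2\Delta(\al-\be)(F^-F^+)(y_k)+O(\varrho),\\
h_{kl}&=-2\Delta\be\,S^-(y_k)S^+(y_l)\,e^{-\be(y_l-y_k)}+O(\varrho)\qquad(k<l).
\end{align*}
In particular, $H=O(\eps)$.
\end{lemma}

\begin{proof}
Let $\vp_-=\sum_{j\le k}\vp_j$ and $\vp_+=\sum_{i>l}\vp_i$. The measure $\sum_{j\le k}e_j$ has density $O(|V|Y)$, and this density equals $-V\vp_-'$ for $x>y_k$. Its only atom is at $y_k$. The function $\vp_+'$ is $O(Y)$ for $x\le y_l$, and it is $\vp'+O(Y)$ for $x>y_l$. Since $V\vp'=f'$, \eqref{VY} gives
\[
h_{kl}=-\int_{y_l}^\infty f'\vp_-'+O(\varrho)=\int_{y_l}^\infty f\vp_-''+O(\varrho).
\]
The atom and the boundary term are $O(\nu^{p+1})=O(\varrho)$. For $x>y_k$ we have
\[
\vp_-(x)=F^-(y_k)e^{-\al(x-y_k)}-S^-(y_k)e^{-\be(x-y_k)}.
\]
Hence
\[
h_{kl}=2\Delta\Big(\al F^-(y_k)F^+(y_l)e^{-\al(y_l-y_k)}-\be S^-(y_k)S^+(y_l)e^{-\be(y_l-y_k)}\Big)+O(\varrho).
\]
If $k<l$, the first term is $O(\eps^2)$. If $k=l$, we use $\ci\equiv0$ in the form
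\begin{equation}\label{bal2}
(F^-F^+)(y_k)=(S^-S^+)(y_k)+O(\nu^{p+1}).
\end{equation}
This gives the two formulas. The bound on $H$ follows because $F^\pm(y_k)$ and $S^\pm(y_k)$ are $O(\nu)$.
\end{proof}

\section{Spectral instability for pulses of one sign}\label{s4}

Let $k_+>k_->0$ be the roots of $k^2-\Omega k+1=0$. Define
\[
\Theta(k)=\begin{cases}-1,&p=2,\\(k-q\Omega)(k+\Omega/2),&p=3,4,\end{cases}\qquad
\Gamma_p=\frac{\Omega\big(k_+^2\Theta(k_+)^2+k_-^2\Theta(k_-)^2\big)}{48\sqrt{\Omega^2-4}} .
\]
The function $\Theta$ has at most one positive zero, so $\Gamma_p>0$. Explicitly,
\[
\Gamma_2=\frac{\sqrt2}8,\qquad\Gamma_3=\frac{\pi(5\pi^2-2)}{48\sqrt{\pi^2-2}} .
\]

\begin{theorem}\label{same}
Let $\vp$ be an $N$-pulse with $N\ge2$ and equal signs. For small $\eps$, the problem \eqref{evp} has an eigenvalue $\la_0$ with
\[
\im\la_0=(1+o(1))\,\Omega\sqrt\eps,\qquad
\re\la_0=(1+o(1))\,\Gamma_p\,N(N^2-1)\,\eps^2\log^2(1/\eps).
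\]
\end{theorem}

The error in \eqref{Mexp} is much too large to determine the sign of $\re\la_0$. We shall obtain $\re\la_0$ from an exact flux identity instead.

\subsection{Proof of Theorem \ref{same}: preliminaries}
We may assume that all $\si_j=1$ and that $\sum x_j=0$. Let
\[
b_j=j-\tfrac{N+1}2,\qquad|b|^2=\tfrac1{12}N(N^2-1).
\]
By \eqref{bal}, $x_j=\ell b_j+O(1)$, so we may work in setting (B). By Lemma \ref{hkl}, \eqref{Fpm} and \eqref{bal}, we have $h_{kl}=T_k\delta_{kl}+o(\eps)$. Thus $H=-\eps\mathcal A+o(\eps)$, where $\mathcal A$ is the symmetric matrix with
\[
\eps\,a^T\mathcal Aa=\sum_kT_k(a_{k+1}-a_k)^2 .
\]
This matrix does not depend on $\eps$. It is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are simple. Moreover,
\[
\eps(\mathcal Ab)_j=T_{j-1}-T_j=\eps M^2b_j .
\]

By \eqref{Mexp}, $\eps^{-1}\cm(\nu\Lambda)\to-\mathcal A-\Lambda^2K$ uniformly on the disc about $i\Omega$. By Cauchy's estimates, the derivatives converge on a smaller disc. Hurwitz's theorem gives a zero $\la_0=\tau+i\omega$ of $\det\cm$ with $\la_0/\nu\to i\Omega$. It has a null vector $a$, which we normalize so that $a\to b$. On the segment from $i\omega$ to $\la_0$ we have $\cm'=-2i\nu\Omega K\,\mathrm{Id}+o(\nu)$. Therefore
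\begin{equation}\label{shift}
\cm(i\omega)a=\tau\nu\big(2i\Omega K\,b+o(1)\big).
\end{equation}
From now on $\la=i\omega$, and $v,g$ denote the solution of \eqref{v} for this $\la$ and this $a$.

\subsection{Proof of Theorem \ref{same}: the flux identity}
For imaginary $\la$ we have $\cp(-\bar\mu)=\overline{\cp(\mu)}$. This symmetry exchanges the fast roots, which gives $G^f_\la(x)=\overline{G_\la^f(-x)}$. It fixes each slow root. Hence $\mu_\pm$ and $\gamma_\pm$ are purely imaginary, and by \eqref{Gs},
\[
\mu_\pm=i\nu(k_\pm+o(1)),\qquad\gamma_\pm=\pm i\nu\,\frac{k_\pm^2+o(1)}{\sqrt{\Omega^2-4}} .
\]
It follows that
\[
G_\la(x)-\overline{G_\la(-x)}=\gamma_-e^{\mu_-x}-\gamma_+e^{\mu_+x}\qquad(x\in\R).
\]
Introduce the radiation amplitudes
\[
R_\pm=\int e^{-\mu_\pm x}g(x)\,dx .
\]
Then $2i\im\int\bar g\,G_\la g=\gamma_-|R_-|^2-\gamma_+|R_+|^2$. On the other hand, \eqref{v} gives
\[
\bar a^T\cm(\la)a=\sum c_i\overline{\dpr{\zeta_i}v}=\int g\,\overline{G_\la g}-\int V|v|^2 .
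\]
Taking imaginary parts and using \eqref{shift}, we arrive at
\begin{equation}\label{flux}
\tau=(1+o(1))\,\frac{k_+^2|R_+|^2+k_-^2|R_-|^2}{4\Omega K|b|^2\sqrt{\Omega^2-4}} .
\end{equation}
In particular $\tau\ge0$. It remains to find $R_\pm$.

\subsection{Computing $R_\pm$}
Let $\mu=\mu_\pm$, and insert \eqref{exp} in $g=Vv+\sum c_i\zeta_i$. The terms containing $r$ and $c_i$ contribute $O(\eps)$ to $R_\pm$. Write $V\vp_j'=f_j'-e_j$. By \eqref{close} and \eqref{xi},
\[
\int e^{-\mu x}f_j'=\mu e^{-\mu x_j}(M+O(\nu)),\qquad
\int e^{-\mu x}V\xi_j=e^{-\mu x_j}(-qM+O(\nu)).
\]
If $p\ge3$, then $\int|e_j|=O(\eps)$ by \eqref{VY}. If $p=2$, then $\int|e^{-\mu x}-1|\,|e_j|=O(\eps)$. Indeed, on $[x_1,x_N]$ the first factor is $O(\nu\ell)$, while outside this interval $Y\le C\eps$ and $\int|V|\le C$. For $p=2$ we also have $\int e_j=-2\dpr\vp{\vp_j'}$. Thus
\begin{equation}\label{R1}
R_\pm=M(\mu_\pm-q\la)\sum a_je^{-\mu_\pm x_j}+2Z\,\delta_{p,2}+O(\eps),\qquad Z=\sum a_j\dpr\vp{\vp_j'} .
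\end{equation}

We first compute $Z$. By dominated convergence, as in \eqref{Fpm}, both $F_j$ and $-\operatorname{sgn}(x-x_j)F_j'$ equal
\[
(\ka+o(1))e^{-\al|x-x_j|}+O(\eps)
\]
as $\eps\to0$ and $|x-x_j|\to\infty$. So \eqref{FS}, \eqref{over} and \eqref{bal} give
\[
\dpr{\vp_k}{\vp_{k+1}'}=(1+o(1))\ka^2d_ke^{-d_k}=\tfrac12\ell T_k(1+o(1)).
\]
Pulses that are not adjacent contribute $O(\eps)$. Put $D=\ell|b|^2$. Since $\dpr{\vp_i}{\vp_j'}$ is antisymmetric and $\sum T_k=\eps\,b^T\mathcal Ab=\eps M^2|b|^2$, we obtain
\begin{equation}\label{Z}
Z=\tfrac12\ell\sum_kT_k(a_{k+1}-a_k)+o(\eps\ell)=\tfrac12\eps M^2D\,(1+o(1)).
\end{equation}

Next we need $\sum a_j$. Its limit is $\sum b_j=0$, and the first correction is determined by the conservation of $\int u^2$. By \eqref{R1}, $R_\pm=O(\nu)$. Then \eqref{flux} gives $\tau=O(\eps)$, and \eqref{shift} gives $\cm(\la)a=O(\nu\eps)$. Sum \eqref{exact} over $j$ and recall that $\sum e_j=0$. This yields $\dpr\vp v=O(\eps)$. By \eqref{exp},
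\[
Z-\la K\sum a_j=O(\eps).
\]
Since $\la^2K=-\eps M^2(1+o(1))$, \eqref{Z} gives
\[
\sum a_j=-\tfrac12\la D\,(1+o(1)).
\]
Also $\sum a_jx_j=D(1+o(1))$. Hence
\[
\sum a_je^{-\mu x_j}=\sum a_j-\mu\sum a_jx_j+O(\eps\ell^2)=-\Big(\mu+\frac\la2\Big)D+o(\nu\ell).
\]
Substituting in \eqref{R1}, we find
\[
R_\pm=\eps MD\Big((k_\pm-q\Omega)(k_\pm+\Omega/2)+M\delta_{p,2}+o(1)\Big).
\]
For $p=2$ we have $q=3/2$, $\Omega^2=8$ and $M=6$, so the bracket tends to $k_\pm^2-\Omega k_\pm=-1$. In all cases, therefore,
\[
R_\pm=\eps\ell M|b|^2\big(\Theta(k_\pm)+o(1)\big).
\]
Now \eqref{flux} and $M^2=\Omega^2K$ give $\tau=(1+o(1))\Gamma_pN(N^2-1)\eps^2\ell^2$. This is positive, so $\la_0$ is an eigenvalue of \eqref{evp}. Theorem \ref{same} is proved.\qed

\section{Spectral instability for pulses of both signs}\label{s5}

For $p=3$ the pulses may have different signs, and their distances need not be of order $\ell$. The instability can be proved without classifying the possible configurations.

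\begin{theorem}\label{mixed}
Let $p=3$, and let $\vp$ be an $N$-pulse whose signs are not all equal. For small $\eps$, the problem \eqref{evp} has an eigenvalue with $\re\la\ge c\,\eps^{3/4}$.
\end{theorem}

\subsection{Proof of Theorem \ref{mixed}: a positive direction for $H$}
We claim that the largest eigenvalue $h$ of $H$ satisfies
\begin{equation}\label{hmax}
c\,\eps^{3/2}\le h\le C\eps .
\end{equation}
The upper bound is in Lemma \ref{hkl}. For the lower bound, Lemma \ref{geo} provides a group containing both signs. Let $k\le l$ be the first and the last gap inside this group across which the sign changes. The pulses of the group to the left of $y_k$ have one sign, and so do those to the right of $y_l$. Hence \eqref{Spm} gives
\[
\si_kS^-(y_k)\ge c\nu,\qquad\si_{l+1}S^+(y_l)\ge c\nu .
\]

If $k=l$, then $(S^-S^+)(y_k)\le-c\eps$. By \eqref{bal2} and Lemma \ref{hkl}, $h_{kk}\le-c\eps$. Then \eqref{form} gives $h\ge c\eps$.

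Suppose that $k<l$. At both gaps $i=k,l$ the sign changes, so \eqref{Fpm} gives
\[
(F^-F^+)(y_i)=-(\ka^2+o(1))\theta_i^2+O(\nu^4)\le C\eps^2 .
\]
Thus $h_{kk},h_{ll}\le C\eps^2\ell$. Since $\nu(y_l-y_k)$ is bounded, Lemma \ref{hkl} also gives $|h_{kl}|\ge c\eps^{3/2}$. In \eqref{form}, take
\[
a_{k+1}-a_k=1,\qquad a_{l+1}-a_l=-\operatorname{sgn}h_{kl},
\]
with all other differences zero and $a_1=0$. Then $a^THa\ge c\eps^{3/2}$, which proves \eqref{hmax}.

\subsection{Proof of Theorem \ref{mixed}: the unstable eigenvalue}
Let $\la=\sqrt{hz/K}$ with $|z-1|\le1/2$. By \eqref{hmax} we are in setting (A), and \eqref{Mexp} gives
\[
h^{-1}\cm(\la)=h^{-1}H-z+O(\eps^{1/4}\ell).
\]
The symmetric matrix $h^{-1}H$ has at most $N$ eigenvalues, one of which is $1$. So there is a circle centered at $1$, of radius at most $1/2$, whose distance from these eigenvalues is bounded below in terms of $N$. On this circle $(h^{-1}H-z)^{-1}$ is uniformly bounded. The determinants of $h^{-1}\cm$ and $h^{-1}H-z$ therefore have the same winding number along it, and $\det\cm$ has a zero inside. At this zero, $\re\la\ge c\sqrt h\ge c\eps^{3/4}$.\qed

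\section{Nonlinear stability and instability}\label{s6}

\subsection{From spectral to orbital instability}
In this subsection $\eps$ is fixed, and constants may depend on it. We use the following consequence of the exponential trichotomy theorem of Lin and Zeng \cite[Section 2]{LZ}. Let $X$ be a real Hilbert space and let $J:D(J)\subset X^*\to X$ be anti-self-dual. Let $L:X\to X^*$ be bounded, symmetric, and coercive on a closed subspace of finite codimension. Then $A=JL$ generates a strongly continuous group and has only finitely many eigenvalues off the imaginary axis. If $\tau>0$ is their largest real part, then for some $n$,
\begin{equation}\label{group}
\|e^{tA}\|\le C(1+|t|)^ne^{\tau|t|}\qquad(t\in\R).
\end{equation}
This applies to \eqref{evp} with $J=\p$, since $\dpr{Lv}v=\|v\|_X^2-\int Vv^2$ and the last form is compact.

The next proof is the bootstrap argument of \cite{JLL}, in which the conserved energy compensates for the loss of derivatives.

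\begin{proposition}\label{nl}
A spectrally unstable solitary wave of \eqref{eq} is orbitally unstable.
\end{proposition}

\begin{proof}
Let $v_*$ be an eigenfunction whose eigenvalue has the largest real part $\tau>0$, chosen real if the eigenvalue is real. It lies in $X\cap H^\infty$. Put $v_0=\re v_*$, and let $u$ be the solution with $u(0)=\vp+\delta v_0$. Then $v(t)=u(t,\cdot+t)-\vp$ solves
\[
v_t=Av-\p\mathcal N(v),\qquad\mathcal N(v)=(\vp+v)^p-\vp^p-Vv .
\]
We have $\|\mathcal N(v)\|_{L^2}\le C\|v\|_X^2$ as long as $\|v\|_X\le1$.

The group $e^{tA}$ preserves the form $\dpr{\p^{-1}\cdot}\cdot$. So for $\psi\in H^2$, Duhamel's formula gives
\[
\dpr{v(t)-\delta e^{tA}v_0}\psi=\int_0^t\dpr{\mathcal N(v(s))}{e^{-(t-s)A}\psi'}\,ds .
\]
Since $\|\psi'\|_X\le C\|\psi\|_{H^2}$, \eqref{group} implies
\begin{equation}\label{duh}
\|v(t)-\delta e^{tA}v_0\|_{H^{-2}}\le C\int_0^te^{3\tau(t-s)/2}\|v(s)\|_X^2\,ds .
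\end{equation}
The conservation of $E$ and $E'(\vp)=0$ give $\|v\|_X^2\le C(\delta^2+\|v\|_{L^2}^2+\|v\|_X^3)$. Interpolating $L^2$ between $H^{-2}$ and $H^1$, we get, as long as $\|v\|_X$ is small,
\begin{equation}\label{en}
\|v\|_X\le C(\delta+\|v\|_{H^{-2}}).
\end{equation}

Fix a small $\delta_0>0$, and for $\delta<\delta_0$ define $T$ by $\delta e^{\tau T}=\delta_0$. A continuity argument based on \eqref{duh} and \eqref{en} shows that $\|v(t)\|_X\le C\delta e^{\tau t}$ on $[0,T]$. Consequently, for some real $\vartheta$,
\[
\|v(T)-\delta_0\re(e^{i\vartheta}v_*)\|_{H^{-2}}\le C\delta_0^2,
\]
where $\vartheta=0$ if the eigenvalue is real. The constants do not depend on $\delta$ or $\delta_0$.

Suppose that $\|\vp+v(T)-\vp(\cdot+y)\|_X\le\delta_0^2$ for some $y$. Then $|y|\le C\delta_0$, and $\re(e^{i\vartheta}v_*)$ is within $C\delta_0$ of the line $\R\vp'$ in $H^{-2}$. This is impossible for small $\delta_0$. Indeed, the vectors $\re(e^{i\vartheta}v_*)$ that occur are bounded away from zero and lie in a finite-dimensional invariant space on which $A$ is invertible, whereas $A\vp'=0$. So $u(T)$ is at distance at least $\delta_0^2$ from all translates of $\vp$, however small $\delta$ is.
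\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that the theorem fails along a sequence $\eps\to0$. By Lemmas \ref{dec} and \ref{tails}, we may assume that the waves form an $N$-pulse, and that $\|\vp\|_{L^2}^2\to N\|Q\|_{L^2}^2$.

If $N\ge2$, then Theorem \ref{same} or Theorem \ref{mixed} shows that $\vp$ is spectrally unstable for small $\eps$. By Proposition \ref{nl}, it is also orbitally unstable.

If $N=1$, then after a translation and possibly a change of sign, $\vp\to Q$ in $H^1$. For $p<5$, the form $\int v_x^2+v^2-pQ^{p-1}v^2$ is coercive in $H^1$ on the $L^2$-orthogonal complement of $Q$ and $Q'$ \cite{Wei}. This property persists when $Q$ is replaced by $\vp$. Adding the term $\eps\int(\p^{-1}v)^2$, we obtain
\[
\dpr{Lv}v\ge c\|v\|_X^2\qquad\text{whenever }\dpr v\vp=\dpr v{\vp'}=0 .
\]
Hence, for large $B$, the conserved functional
\[
E(u)-E(\vp)+B\big(\|u\|_{L^2}^2-\|\vp\|_{L^2}^2\big)^2
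\]
is comparable to $\inf_y\|u-\vp(\cdot+y)\|_X^2$ near the translates of $\vp$. This gives orbital stability, as in \cite{Wei,GSS}. Spectral stability then follows from Proposition \ref{nl}.

In both cases the conclusion of the theorem holds for small $\eps$ along the subsequence, which is a contradiction.\qed

\end{document}
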